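\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vm}{v_{\text{\o}}}
\newcommand{\zt}{\tilde{\zeta}}
\newcommand{\zk}{\zeta_{\mathcal{K}}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\coll}{\int_{\R^3}dq\int_{\mathbb{S}^2}d\omega\;\vm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Exact frequency multiplier asymptotics]{Exact frequency multiplier asymptotics and sharp coercivity for the linearized relativistic Boltzmann operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the frequency multiplier of the linearized relativistic Boltzmann operator with scattering kernel $g^\rho\sigma_0(\theta)$. Jang and Strain found its order of growth for $|\rho|<2$ and power-law angular singularities. We obtain its complete asymptotic expansion, with an explicit leading term, for every $\rho>-6$ and every angular kernel with finite momentum transfer. Both conditions are necessary, and the error bounds are uniform in the angular kernel. We also prove a relativistic cancellation lemma. As a consequence, we show that there is a spectral gap exactly when the multiplier stays away from zero at infinity, and that without cutoff its lower limit is the bottom of the essential spectrum. For singularities of any order $\gamma\in(0,2)$ we prove two-sided coercivity estimates in the optimal range $\rho>-4-\gamma$.
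\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A dilute gas of particles moving at nearly the speed of light is described by the relativistic Boltzmann equation, which goes back to Lichnerowicz and Marrot \cite{LM}. With all physical constants equal to one, it reads
\[
\partial_tF+\frac{p}{p^0}\cdot\nabla_xF=\coll\,\sigma(g,\theta)\,[F(p')F(q')-F(p)F(q)].
\]
Our subject is the linearization of the right side at the equilibrium $J(p)=e^{-p^0}/(4\pi)$. Time and position play no further role, and we will reuse the letters $t$ and $x$.

\subsection{Motivation}
If $\sigma$ is not integrable in the angle, then the collision frequency is infinite. Its place in the linearized theory is taken by the \emph{frequency multiplier} $\zt(p)$, defined in \eqref{zt} below. The asymptotics of the Newtonian multiplier are due to Pao \cite{Pao}. The corresponding coercivity and stability theory was developed in \cite{MS,GrS,AMUXY}.

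Jang and Strain \cite{JS1} considered the relativistic kernels $\sigma=g^\rho\sigma_0(\theta)$ with $-2<\rho<2$ and
\begin{equation}\label{power}
\sigma_0(\theta)\sin\theta\approx\theta^{-1-\gamma}\quad\text{on }(0,\pi/2],\qquad 0<\gamma<2 .
\end{equation}
For each small $\varepsilon>0$ they split $\zt$ into a term comparable to $(p^0)^{(\rho+\gamma)/2}$ and a remainder $O((p^0)^{\rho/2+\varepsilon})$. In \cite{JS2} they used this estimate to prove coercivity and nonlinear stability for $\gamma<1$ and $\max\{-2,-\frac32-\gamma\}<\rho<2$. As far as we know, these are the best results available.

Here we determine $\zt$ to all orders, under hypotheses which are necessary for it to be finite. We then derive the coercivity and spectral properties that it controls. We do not treat the nonlinear problem.

\subsection{Notations}
For $p\in\R^3$ let $p^0=\sqrt{1+|p|^2}$ and $\bp=(p^0,p)$. Bold letters denote four-vectors, with the Lorentz product $\bp\cdot\bq=-p^0q^0+p\cdot q$. Put
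\[
g=g(p,q)=\sqrt{(\bp-\bq)^2}=\sqrt{-2\bp\cdot\bq-2},\qquad s=g^2+4,\qquad \vm=\frac{g\sqrt s}{p^0q^0}.
\]
The post-collisional momenta are
\[
\bp'=\tfrac12(\bp+\bq+g\boldsymbol\omega),\qquad \bq'=\tfrac12(\bp+\bq-g\boldsymbol\omega),
\]
where $\boldsymbol\omega$ runs over the unit sphere $\mathbb S^2$ of the Euclidean space $(\bp+\bq)^\perp$. This is the center-of-momentum parametrization used in \cite{JS1}. The angle between $\boldsymbol\omega$ and $\bp-\bq$ is $\theta$, and $d\omega=\sin\theta\,d\theta\,d\phi$. We always write
\[
\lambda=p^0,\qquad x=g^2/2,\qquad t=\sin^2(\theta/2).
\]
The quantities $\bar g=g(p,p')=g(q,q')$ and $\tilde g=g(p,q')=g(q,p')$ satisfy
\begin{equation}\label{gs}
\bar g^2=tg^2,\qquad \tilde g^2=(1-t)g^2 .
\end{equation}
We set $\bar s=\bar g^2+4$ and $\tilde s=\tilde g^2+4$. The measure $dM=\vm\sigma\,d\omega\,dq\,dp$ is invariant under Lorentz transformations, under $(p,q)\leftrightarrow(p',q')$, and under $(p,p')\leftrightarrow(q,q')$; see \cite{CK}. Constants in $\lesssim$, $\approx$ and $O(\cdot)$ may depend on $\rho$ and $\sigma_0$ unless we say otherwise.

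\subsection{Hypotheses on the collision kernel}
As in \cite{JS1}, all kernels are supported in $0<\theta\le\pi/2$, which is the usual symmetrization. Thus $t\le\frac12$. Let $\sigma_0\ge0$ be measurable, and put $d\mu=\sigma_0(\theta)\sin\theta\,d\theta$. We assume
\begin{gather}
0<\int\theta^2\,d\mu<\infty,\label{H1}\\
\sigma(g,\theta)=g^\rho\sigma_0(\theta),\qquad \rho>-6.\label{H2}
\end{gather}
The angular kernel enters the asymptotics through the function
\begin{equation}\label{Psi}
\Psi(\lambda)=\int\big(1-e^{-\lambda t/4}\big)\,d\mu\approx\int\min\{1,\lambda t\}\,d\mu ,
\end{equation}
where the implied constants are absolute. Note that $\Psi$ increases, while $\Psi(\lambda)/\lambda$ decreases to zero. Under \eqref{power} we have $\Psi(\lambda)\approx\lambda^{\gamma/2}$ for $\lambda\ge1$. We also need the constants
\begin{equation}\label{kappa}
\begin{split}
\kappa_j&=K_{j+\rho/2}(1)=\frac12\int_0^\infty u^{j-1+\rho/2}e^{-(u+1/u)/2}\,du,\\
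m_j&=\int\big[(1-t)^{-j-\rho/2}-1\big]\,d\mu ,
\end{split}
\end{equation}
where $K_\nu$ is the modified Bessel function. Our hypotheses give $0<m_3<\infty$.

\subsection{Linearization}
Substitute $F=J+\sqrt Jf$, and set
\[
\Delta=f(p')\sqrt{J(q')}-f(p)\sqrt{J(q)},\qquad \Delta_*=f(q')\sqrt{J(p')}-f(q)\sqrt{J(p)} .
\]
The linearized operator and its quadratic form $D(f)=\langle Lf,f\rangle$ are
\[
Lf=-\coll\sigma\sqrt{J(q)}\,(\Delta+\Delta_*),\qquad D(f)=\frac14\int(\Delta+\Delta_*)^2\,dM .
\]
The last integral defines $D(f)\in[0,\infty]$ for every real measurable $f$. The frequency multiplier is
\begin{equation}\label{zt}
\zt(p)=\coll\sigma\,\big(\sqrt{J(q)}-\sqrt{J(q')}\big)\sqrt{J(q)} .
\end{equation}
It splits as in the Newtonian theory \cite{GrS}: we have $\zt=\zeta+\zk$ with
\begin{equation}\label{split}
\begin{split}
\zeta(p)&=\frac12\coll\sigma\,\big(\sqrt{J(q)}-\sqrt{J(q')}\big)^2,\\
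\zk(p)&=\frac12\coll\sigma\,\big(J(q)-J(q')\big).
\end{split}
\end{equation}
These two functions differ from those with the same names in \cite{JS1}. The integrals for $\zt$ and $\zk$ need not converge absolutely. They are principal values, that is, limits as $\eta\to0$ of the integrals over $\{g>\eta,\ \theta>\eta\}$.

Let $L^2_\zeta=L^2(\zeta\,dp)$, and let $\Pi$ be the $L^2$ projection onto the span of $\sqrt J$, $p_i\sqrt J$ and $p^0\sqrt J$. We will see in Section \ref{sec:coercive} that $D$ is closed and densely defined on $\{f\in L^2\cap L^2_\zeta:D(f)<\infty\}$. We regard $L$ as the associated self-adjoint operator. Under \eqref{power} we also use the norm of \cite{JS2},
\[
|f|^2_{I^{\rho,\gamma}}=\int(p^0)^{\frac{\rho+\gamma}2}f^2\,dp+\iint_{|p-p'|\le1}(p^0p'^0)^{\frac{\rho+\gamma}4}\frac{(f(p')-f(p))^2}{|p-p'|^{3+\gamma}}\,dp\,dp' .
\]

\subsection{Main theorems}

\begin{theorem}\label{thm:main}
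Assume \eqref{H1} and \eqref{H2}. Then $\zt$, $\zeta$ and $\zk$ are finite and continuous, and the following hold on $\R^3$.
\begin{enumerate}
\item[(i)] With a constant $C_\rho$ which depends only on $\rho$,
\begin{equation}\label{main}
\big|\zt(p)-4\pi\kappa_2\,(2p^0)^{\rho/2}\,\Psi(p^0)\big|\le C_\rho\,(p^0)^{\rho/2-1}\,\Psi(p^0).
\end{equation}
\item[(ii)] $\zeta(p)\approx(p^0)^{\rho/2}\Psi(p^0)$ and $\zk(p)=-2\pi\kappa_2m_3\,(2p^0)^{\rho/2}+O((p^0)^{\rho/2-1})$.
\end{enumerate}
Neither hypothesis can be weakened. If \eqref{H1} holds and $\rho\le-6$, then $\zt(p)$ is infinite whenever $p^0\ne1+\sqrt2$. If $\rho>-6$, $\mu$ is finite away from $0$, and $\int\theta^2d\mu=\infty$, then $\zt(p)=\infty$ for all large $p$.
\end{theorem}

\begin{remark}\label{rem:power}
Assume \eqref{power}. Part (ii) gives the estimates of \cite{JS1} with $\varepsilon=0$, for all $\rho>-6$. Part (i) gives a splitting with an explicit main term and the smaller remainder $O((p^0)^{(\rho+\gamma)/2-1})$. This order is attained; see Remark \ref{rem:second}. If $\theta^{1+\gamma}\sigma_0(\theta)\sin\theta\to b_0$ as $\theta\to0$, then rescaling $\theta$ by $\lambda^{-1/2}$ in \eqref{Psi} gives
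\begin{equation}\label{limit}
\lim_{|p|\to\infty}\frac{\zt(p)}{(p^0)^{(\rho+\gamma)/2}}=\frac{4\pi b_0}{\gamma}\,2^{\rho/2-2\gamma}\,\Gamma\Big(1-\frac\gamma2\Big)K_{2+\rho/2}(1).
\end{equation}
\end{remark}

Estimate \eqref{main} is the first step of a complete expansion, which needs neither a product structure nor any regularity of the kernel.

\begin{theorem}\label{thm:exp}
There are universal functions $P_0=1,P_1,P_2,\dots$ of $(u,\tau)$, polynomial in $u$, $1/u$ and $\tau$, with the following property. Assume \eqref{H1} and $\rho>-6$. Let $\sigma$ be any measurable kernel with $0\le\sigma\le g^\rho\sigma_0(\theta)$, and put
\begin{multline*}
Z_n(\lambda)=2\pi\int_0^\infty du\;ue^{-(u+1/u)/2}\int_0^{\pi/2}d\theta\,\sin\theta\;\sigma(\sqrt{2\lambda u},\theta)\\
\times\big[P_n(u,0)-P_n(u,\lambda t)e^{-\lambda t/4}\big].
\end{multline*}
Then for every integer $N\ge0$ and every $p$,
\begin{equation}\label{exp}
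\Big|\zt(p)-\sum_{n<N}\lambda^{-n}Z_n(\lambda)\Big|\le C_{\rho,N}\,\lambda^{\rho/2-N}\,\Psi(\lambda).
\end{equation}
\end{theorem}

The last theorem contains the consequences for the operator $L$.

\begin{theorem}\label{thm:coercive}
Assume \eqref{H1} and \eqref{H2}. Let $\Lambda=\liminf_{|p|\to\infty}\zt(p)\in[0,\infty]$.
\begin{enumerate}
\item[(i)] For $f\in L^2_\zeta$ we have $D(f)\gtrsim\int\zeta\,|(I-\Pi)f|^2\,dp$. The operator $L$ has a spectral gap if and only if $\Lambda>0$.
\item[(ii)] If $\int d\mu=\infty$, then the infimum of the essential spectrum of $L$ equals $\Lambda$. In particular, $L$ then has compact resolvent if and only if $\Lambda=\infty$.
\item[(iii)] Under \eqref{power}, $D(f)\gtrsim|(I-\Pi)f|^2_{I^{\rho,\gamma}}$ for all $f\in I^{\rho,\gamma}$. The reverse inequality holds if and only if $\rho>-4-\gamma$.
\end{enumerate}
\end{theorem}

Thus under \eqref{power} there is a gap exactly when $\rho+\gamma\ge0$, and the spectrum is discrete exactly when $\rho+\gamma>0$. If $\rho+\gamma=0$ and $b_0$ exists, then the essential spectrum begins at the number \eqref{limit}.

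\subsection{The main difficulty and the cancellation lemma}
In the Newtonian case $\zk$ is controlled by the cancellation lemma of Alexandre, Desvillettes, Villani and Wennberg \cite{ADVW}, which rests on the change of variables $q\mapsto q'$ at fixed $\omega$. Chapman, Jang and Strain \cite{CJS} showed that the relativistic Jacobian of this map degenerates. In \cite[Section 1.6]{JS1} it is further argued that the term with $J(q')$ in \eqref{split} is infinite, and \eqref{split} is abandoned for that reason.

We fix $\theta$ instead of $\omega$, and we average over the rotations of the rest frame of $p$. Only the one-dimensional dilation $x\mapsto(1-t)x$ then remains, and the cancellation lemma does hold.

\begin{lemma}\label{lem:cancel}
For a kernel $\sigma\ge0$ define
\[
\sigma^\sharp(g,\theta)=\frac{1-4t/s}{(1-t)^3}\,\sigma\Big(\frac{g}{\sqrt{1-t}},\theta\Big).
\]
Then for every $p$ and every measurable $h\ge0$,
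\begin{equation}\label{cancel}
\coll\sigma\,h(q')=\coll\sigma^\sharp\,h(q).
\end{equation}
\end{lemma}

Under \eqref{H1} and \eqref{H2} we have $|\sigma^\sharp-\sigma|\lesssim t\sigma$, so the angular singularity cancels. Explicitly,
\begin{equation}\label{S}
\int_0^{\pi/2}(\sigma^\sharp-\sigma)\sin\theta\,d\theta=g^\rho\,\frac{m_3x+2m_2}{x+2}.
\end{equation}
The divergence found in \cite{JS1} occurs as $\theta\to\pi$, where $(1-t)^{-3}$ has its pole. It is absent for kernels supported in $\theta\le\pi/2$. On setting $s=4$ in $\sigma^\sharp$ one recovers the formula of \cite{ADVW}.

\subsection{Main representations}
The same averaging reduces $\zt$ to a double integral of elementary functions. For $x\ge0$ and $0\le t\le\frac12$ let
\begin{equation}\label{AB}
A=1+\Big(1-\frac t2\Big)x,\qquad B^2=A^2-1-\frac{tx}2=\Big(2-\frac{3t}2\Big)x+\Big(1-\frac t2\Big)^2x^2,
\end{equation}
with $B\ge0$, and let
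\[
G(x,t)=e^{-\lambda A}\,\frac{\sinh(|p|B)}{|p|B}.
\]

\begin{proposition}\label{prop:rep}
Let $\sigma$ be as in Theorem \ref{thm:exp}. Then
\begin{align}
\zt(p)&=\frac{4\pi}\lambda\int_0^\infty\!\!\int_0^{\pi/2}x(x+2)\,\sigma\,\big[G(x,0)-G(x,t)\big]\sin\theta\,d\theta\,dx,\label{rep}\\
\zk(p)&=\frac{2\pi}\lambda\int_0^\infty\!\!\int_0^{\pi/2}x(x+2)\,\sigma\,\big[G(x,0)-G((1-t)x,0)\big]\sin\theta\,d\theta\,dx,\label{repK}
\end{align}
where $\sigma=\sigma(\sqrt{2x},\theta)$. Both integrals converge absolutely and are continuous in $p$. For kernels truncated to $\{g>\eta,\ \theta>\eta\}$, the formulas hold for every real $\rho$.
\end{proposition}

Two more representations are needed for Theorem \ref{thm:coercive}. The second is of Carleman type; a relativistic Carleman representation was derived in \cite{JS2}. As usual, $I_0(y)=\frac1{2\pi}\int_0^{2\pi}e^{y\cos\phi}d\phi$.

\begin{proposition}\label{prop:rep2}
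Let $\sigma\ge0$ and $h\ge0$.

(a) There is a function $0\le\beta(p,q)\le p^0+q^0$ such that
\[
\coll\sigma\,h(q')\sqrt{J(q)J(p')}=\coll\sigma^\sharp\,h(q)\,T\Big(1+\frac{2tg^2}{(1-t)s}\Big),
\]
where $T(\alpha)=\frac1{4\pi}e^{-\alpha(p^0+q^0)/2}I_0\big(\frac\beta2\sqrt{\alpha^2-1}\big)$.

(b) Given $p\ne p'$, the vector $\by=(\bq+\bq')/\sqrt{\bar s}$ ranges over the hyperbolic plane $\mathbb H=\{\by:\by^2=-1,\ y^0>0,\ \by\perp\bp-\bp'\}$. Let $dS$ be its area element. There are points $\by_0,\by_*\in\mathbb H$ such that $\alpha=\cosh\operatorname{dist}(\by,\by_0)$ and $w=\cosh\operatorname{dist}(\by,\by_*)$ satisfy
\begin{equation}\label{hyp}
\tilde g^2=\frac{\bar s}2(\alpha-1),\qquad q^0+q'^0=2Rw,\qquad\text{where } R=\frac{\sqrt{\bar s}\,|p-p'|}{2\bar g}.
\end{equation}
Moreover $\coll\sigma\,h(p')\sqrt{J(q)J(q')}=\int\mathcal C(p,p')h(p')\,dp'$, where
\begin{equation}\label{carleman}
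\mathcal C(p,p')=\frac{\sqrt{\bar s}}{4\pi p^0p'^0\bar g}\int_{\mathbb H}s\,\sigma(g,\theta)\,e^{-Rw}\,dS .
\end{equation}
\end{proposition}

\subsection{Some pointwise estimates}

\begin{lemma}\label{lem:point}
We have
\begin{equation}\label{sg}
\frac{p^0}{q^0}\le s\le4p^0q^0,\qquad \frac{|p-q|}{\sqrt{p^0q^0}}\le g\le|p-q| .
\end{equation}
For fixed $a>-3$, $b\in\R$ and $c>0$,
\begin{equation}\label{conv}
\int_{\R^3}\big(g^a1_{g\le1}+s^b1_{g>1}\big)e^{-cq^0}dq\lesssim(p^0)^b .
\end{equation}
Finally, with an absolute constant $C$,
\begin{equation}\label{Gbound}
|G|+|\partial_xG|+\frac{|\partial_tG|}x\le C\lambda^2(1+x)\exp\Big(-\frac\lambda{4(1+x)}-\frac{1+x}{6\lambda}\Big).
\end{equation}
\end{lemma}

\subsection{Related literature}
For the linearized relativistic operator with cutoff, see \cite{DE,GlS,Str}. Gavassino \cite{Ga} showed that there is no gap when the total cross-section tends to zero at high energy. In the Newtonian non-cutoff theory, the gap criterion for power laws is due to Mouhot and Strain \cite{MS} and Gressman and Strain \cite{GrS}, and two-sided coercivity estimates are in \cite{GrS,AMUXY}. Our splitting of $D$ follows these works. He and Zhou \cite{HZ} describe truncated power laws uniformly by a weight whose role resembles that of $\Psi$. The Newtonian counterpart of the range $\rho>-4-\gamma$ was reached by Yang and Zhou \cite{YZ}.

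\subsection{Outline}
Theorem \ref{thm:exp} is proved in Section \ref{sec:exp}, and Theorem \ref{thm:main} in Section \ref{sec:main}. Sections \ref{sec:coercive} and \ref{sec:sobolev} contain the proof of Theorem \ref{thm:coercive}. Lemmas \ref{lem:cancel} and \ref{lem:point} and Propositions \ref{prop:rep} and \ref{prop:rep2} are proved in Appendix \ref{app}.

\section{Asymptotic expansion of the multiplier}\label{sec:exp}

In this section constants depend only on $\rho$ and $N$. Write $G=G_+-G_-$, where $G_\pm=e^{-\lambda A\pm|p|B}/(2|p|B)$. The main contribution to \eqref{rep} comes from $G_+$, with $x$ of size $\lambda$. We therefore rescale:
\[
\epsilon=1/\lambda,\qquad u=\epsilon x,\qquad \tau=\lambda t,\qquad \xi=\epsilon|p|=\sqrt{1-\epsilon^2}.
\]
By \eqref{AB}, the quantities $a=\epsilon A$ and $b=\epsilon B$ satisfy
\[
a=\epsilon+u\Big(1-\frac{\epsilon\tau}2\Big),\qquad
b^2=a^2-\epsilon^2\Big(1+\frac{u\tau}2\Big)=\epsilon u\Big(2-\frac{3\epsilon\tau}2\Big)+u^2\Big(1-\frac{\epsilon\tau}2\Big)^2 .
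\]
Since $a^2-\xi^2b^2=\epsilon^2(b^2+1+u\tau/2)$, the exponent $E=\lambda A-|p|B=\epsilon^{-2}(a-\xi b)$ is regular at $\epsilon=0$. We obtain
\begin{equation}\label{H}
(x+2)G_+(x,t)=\frac\epsilon2H(\epsilon,u,\tau),\qquad H=\frac{u+2\epsilon}{\xi b}\,e^{-E},\qquad E=\frac{b^2+1+u\tau/2}{a+\xi b}.
\end{equation}

\begin{lemma}\label{lem:H}
There are $P_n$ of the form stated in Theorem \ref{thm:exp} such that
\[
\mathcal E_N=H-\sum_{n<N}\epsilon^nP_n(u,\tau)\,e^{-(u+1/u)/2-\tau/4}
\]
satisfies $|\mathcal E_N|+|\partial_\tau\mathcal E_N|\le C_N\epsilon^Ne^{-(u+1/u+\tau)/10}$ on the region
\[
u>0,\qquad \tau\ge0,\qquad 0\le\epsilon\le\min\{u,\tfrac12\},\qquad \epsilon\tau\le\tfrac12 .
\]
\end{lemma}

\begin{proof}
On this region $\frac34u\le b\le a\le2u$ and $\xi\ge\sqrt3/2$. Hence
\[
E\ge\frac{\frac9{16}u^2+1+u\tau/2}{4u}\ge\frac18\Big(u+\frac1u+\tau\Big).
\]
The functions $a$ and $b^2$ are polynomials in $(\epsilon,u,\tau)$. The denominators $b$ and $a+\xi b$ are at least $\frac34u$. So each derivative of $H$ in $(\epsilon,\tau)$ is bounded by $e^{-E}$ times a polynomial in $u$, $1/u$ and $\tau$. It follows that
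\[
|\partial_\epsilon^NH|+|\partial_\epsilon^N\partial_\tau H|\le C_Ne^{-(u+1/u+\tau)/10}.
\]
At $\epsilon=0$ we have $a=b=u$, $\xi=1$ and $E=\frac12(u+1/u)+\frac\tau4$. Therefore $P_n=\frac1{n!}(e^E\partial_\epsilon^nH)|_{\epsilon=0}$ is a polynomial in $u$, $1/u$ and $\tau$, and $P_0=1$. The region is stable under decreasing $\epsilon$, so Taylor's theorem gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
By \eqref{Psi} we have $\int t\,d\mu\le C\Psi(\lambda)$. Also, for $n<N$,
\begin{equation}\label{Pn}
e^{-(u+1/u)/2}\,\big|P_n(u,0)-P_n(u,\tau)e^{-\tau/4}\big|\le C\min\{1,\tau\}\,e^{-(u+1/u)/10}.
\end{equation}
If $\lambda\le2$, then \eqref{rep}, \eqref{Gbound} and \eqref{Pn} bound $|\zt|$ and each $|Z_n|$ by $C\Psi(\lambda)$. This proves \eqref{exp} in that case. Now let $\lambda\ge2$.

By \eqref{Gbound}, the part $x\le1$ of \eqref{rep} is at most
\[
C\lambda e^{-\lambda/8}\int_0^1x^{2+\rho/2}\,dx\int t\,d\mu .
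\]
The integral in $x$ is finite because $\rho>-6$. For $x\ge1$ we have $B\ge\frac34x$ and $|\partial_tA|+|\partial_tB|\le Cx$. Hence $|\partial_tG_-|\le Ce^{-\lambda A}\le Ce^{-\lambda-x}$, and $G_-$ contributes at most $Ce^{-\lambda}\int t\,d\mu$ on $x\ge1$. Both contributions are bounded by the right side of \eqref{exp}.

By \eqref{H}, what remains of \eqref{rep} is
\[
2\pi\int_\epsilon^\infty du\;u\int_0^{\pi/2}d\theta\,\sin\theta\;\sigma(\sqrt{2\lambda u},\theta)\,\big[H(\epsilon,u,0)-H(\epsilon,u,\lambda t)\big].
\]
We insert the expansion of Lemma \ref{lem:H}. Integrating the bound on $\partial_\tau\mathcal E_N$ gives
\[
|\mathcal E_N(\epsilon,u,0)-\mathcal E_N(\epsilon,u,\lambda t)|\le C\epsilon^N\min\{1,\lambda t\}\,e^{-(u+1/u)/10}.
\]
Since $\sigma\le(2\lambda u)^{\rho/2}\sigma_0$, the remainder contributes at most $C\lambda^{\rho/2-N}\Psi(\lambda)$. The other terms give $\sum_{n<N}\lambda^{-n}Z_n$, except that the range $0<u<\epsilon$ is missing. By \eqref{Pn}, this range contributes at most
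\[
C\lambda^{\rho/2}\Psi(\lambda)\int_0^\epsilon u^{1+\rho/2}e^{-1/(10u)}\,du\le C\lambda^{\rho/2-N}\Psi(\lambda).\qedhere
\]
\end{proof}

\section{Leading order and lower order terms}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Continuity is part of Proposition \ref{prop:rep}. Under \eqref{H2}, formula \eqref{kappa} gives $Z_0=4\pi\kappa_2(2\lambda)^{\rho/2}\Psi(\lambda)$. So (i) is Theorem \ref{thm:exp} with $N=1$.

For the asymptotics of $\zk$ we may assume $\lambda\ge2$. By \eqref{Gbound}, the part $x\le1$ of \eqref{repK} is $O(\lambda e^{-\lambda/8})$. On $x\ge1$ we fix $\theta$ and take $(1-t)x$ as the new variable in the second term:
\[
\int_1^\infty x(x+2)\,\sigma\,G((1-t)x,0)\,dx=\int_{1-t}^\infty x(x+2)\,\sigma^\sharp\,G(x,0)\,dx .
\]
The interval $[1-t,1]$ contributes $O(t\sigma_0\lambda^2e^{-\lambda/8})$ to the right side. Hence, by \eqref{S},
\[
\zk(p)=-\frac{2\pi}\lambda\int_1^\infty(2x)^{\rho/2}\,x\,(m_3x+2m_2)\,G(x,0)\,dx+O(\lambda e^{-\lambda/8}).
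\]
Replacing $G$ by $G_+$ costs $O(e^{-\lambda})$. We have $m_3x+2m_2=(x+2)(m_3+O(\epsilon/u))$. So \eqref{H} and Lemma \ref{lem:H} with $N=1$ give
\begin{align*}
\zk(p)&=-\pi(2\lambda)^{\rho/2}\int_\epsilon^\infty u^{1+\rho/2}\big(m_3+O(\epsilon/u)\big)H(\epsilon,u,0)\,du+O(\lambda e^{-\lambda/8})\\
&=-2\pi\kappa_2m_3(2\lambda)^{\rho/2}+O(\lambda^{\rho/2-1}).
\end{align*}

Since $m_3>0$ and $\Psi(\lambda)\ge\Psi(1)>0$, we get $\zeta=\zt-\zk\approx\lambda^{\rho/2}\Psi(\lambda)$ for large $p$. For bounded $p$ it suffices, by continuity, to show that $\zeta(p)>0$. The average of $q'^0-q^0$ over $\phi$ is $t(p^0-q^0)$. So $J(q')\ne J(q)$ on a set of positive measure, and $\zeta(p)>0$. This proves (ii).

We turn to the necessity of the hypotheses. For fixed $p$, as $x\to0$, \eqref{AB} gives
\[
G(x,0)-G(x,t)=\tfrac14e^{-\lambda}(\lambda^2-2\lambda-1)\,xt+O(x^2t).
\]
If $\rho\le-6$ and $\lambda\ne1+\sqrt2$, then the truncated integrals \eqref{rep} therefore tend to $+\infty$ or to $-\infty$, because $\int_0^1x^{2+\rho/2}dx=\infty$.

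Next let $\rho>-6$ and $\int\theta^2d\mu=\infty$. Apply Theorem \ref{thm:exp} with $N=1$ to the truncated kernel and the angular function $\sigma_01_{\theta>\eta}$, and let $\Psi_\eta$ be the corresponding function \eqref{Psi}. For small $\eta$ the truncated multiplier is at least $(c_\rho-C_\rho/\lambda)\lambda^{\rho/2}\Psi_\eta(\lambda)$, with $c_\rho>0$. Since $\Psi_\eta(\lambda)\to\infty$ as $\eta\to0$, the proof is complete.
\end{proof}

\begin{remark}\label{rem:second}
Since $b=a+O(\epsilon^2)$ and $\xi=1+O(\epsilon^2)$, formula \eqref{H} gives
\[
P_1=\frac1u+\frac1{2u^2}-\frac12+\frac{(2+u)\tau}4-\frac{\tau^2}8 .
\]
Under \eqref{H2}, the recurrence $\kappa_2-\kappa_0=(2+\rho)\kappa_1$ then yields
\[
Z_1=-2\pi(2\lambda)^{\rho/2}\big[\rho\kappa_1\Psi+(4\kappa_2+2\kappa_3)\lambda\Psi'+4\kappa_2\lambda^2\Psi''\big].
\]
In the setting of \eqref{limit}, the bracket divided by $\Psi$ tends to $\rho\kappa_1+\gamma\kappa_3+\gamma^2\kappa_2$. For each $\rho$ this vanishes for at most one $\gamma>0$. So the order of the error in \eqref{main} is optimal for every $\rho>-6$.
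\end{remark}

\section{Coercivity and spectral estimates}\label{sec:coercive}

We now assume \eqref{H1} and \eqref{H2}. Define the seminorm
\[
|f|^2_{\mathtt B}=\frac12\int(f(p')-f(p))^2\sqrt{J(q)J(q')}\,dM=\frac12\iint\mathcal C(p,p')(f(p')-f(p))^2\,dp\,dp' .
\]
The form $D$ is monotone in the kernel, so for lower bounds we may weaken the singularity at $g=0$. For $0<\delta\le1$ let
\[
\sigma^\delta=\sigma\quad\text{if }\rho>-2,\qquad \sigma^\delta=(g^2+\delta^2)^{\rho/2}\sigma_0\quad\text{if }\rho\le-2 .
\]
Then $\sigma^\delta\le\sigma$. A subscript $\delta$ marks objects defined with the kernel $\sigma^\delta$.

\begin{lemma}\label{lem:form}
For $f\in L^2_\zeta$ we have
\begin{gather}
D(f)\le2|f|^2_{\mathtt B}+2\int\zt f^2\,dp,\label{upper}\\
D(f)\ge D_\delta(f)=|f|^2_{\mathtt B,\delta}+\int\zt_\delta f^2\,dp+X_\delta(f),\label{lower}
\end{gather}
where $|X_\delta(f)|\le C_\delta|e^{-p^0/20}f|^2_{L^2}$. Consequently
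\begin{equation}\label{garding}
|f|^2_{\mathtt B,1}+\int\zeta f^2\,dp\lesssim D(f)+|e^{-p^0/20}f|^2_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
Abbreviate $f=f(p)$, $f'=f(p')$, $j=\sqrt{J(q)}$ and $j'=\sqrt{J(q')}$. Then
\[
\Delta^2=jj'(f'-f)^2+f^2j(j-j')+f'^2j'(j'-j).
\]
If the kernel is truncated to $\{g>\eta,\ \theta>\eta\}$, then all terms are integrable, by \eqref{conv} and the symmetries of $dM$. We obtain
\begin{equation}\label{D1}
\frac12\int\Delta^2\,dM=|f|^2_{\mathtt B}+\int\zt f^2\,dp .
\end{equation}
By \eqref{exp} with $N=0$, the truncated multipliers are $O(\zeta)$ uniformly in $\eta$. So monotone and dominated convergence give \eqref{D1} for $\sigma$, and likewise for $\sigma^\delta$. Since $\int\Delta_*^2\,dM=\int\Delta^2\,dM$, this implies \eqref{upper}.

Next take the kernel $\sigma^\delta1_{\theta>\eta}$. By \eqref{conv}, the function $f(p)\sqrt{J(q)}$ is square integrable for the corresponding $dM$. The quadratic form equals $\frac12\int\Delta^2dM+\frac12\int\Delta\Delta_*\,dM$. By symmetry and Proposition \ref{prop:rep2}(a),
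\[
\frac12\int\Delta\Delta_*\,dM=-\int f(p)\sqrt{J(q)}\,\Delta_*\,dM=\iint k(p,q)f(p)f(q)\,dp\,dq,
\]
where
\[
k=\vm\int_{\theta>\eta}\big[\sigma^\delta\,T(1)-(\sigma^\delta)^\sharp\,T(\alpha)\big]\,d\omega,\qquad \alpha=1+\frac{2tg^2}{(1-t)s}.
\]
Here $1\le\alpha\le1+4t\le3$ and $|(\sigma^\delta)^\sharp-\sigma^\delta|\lesssim t\sigma^\delta$. The function $z\mapsto I_0(\sqrt z)$ and its derivative are at most $e^{\sqrt z}$. On $[1,3]$ we have $\alpha-\sqrt{\alpha^2-1}\ge3-\sqrt8>\frac16$. Hence $|T|+|T'|\lesssim e^{-(p^0+q^0)/12}$ on $[1,3]$, and the integrand of $k$ is $O(t\sigma^\delta e^{-(p^0+q^0)/12})$. By \eqref{sg} it follows that, uniformly in $\eta$,
\[
|k(p,q)|\le C_\delta\big(1+|p-q|^{-1}\big)e^{-(p^0+q^0)/15}.
\]
The right side times $e^{(p^0+q^0)/20}$ lies in $L^2(\R^6)$. Letting $\eta\to0$ and using \eqref{D1}, we obtain \eqref{lower} and the bound on $X_\delta$.

Finally, apply Theorem \ref{thm:exp} with $N=1$ to $\sigma^1$, and keep only $1\le u\le2$ in $Z_0$. This shows that $\zt_1\gtrsim\zeta$ for large $p$. As $\zt_1$ is locally bounded, \eqref{garding} follows.
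\end{proof}

\begin{lemma}\label{lem:lip}
For $f\in C_c^1(\R^3)$ we have $|f|^2_{\mathtt B}\lesssim\|\nabla f\|_\infty^2\int_{\operatorname{supp}f}\zeta\,dp$.
\end{lemma}

\begin{proof}
By symmetry we may restrict to $p\in\operatorname{supp}f$, at the cost of a factor $2$. By \eqref{gs} and \eqref{sg},
\[
|p-p'|^2=|q-q'|^2\le\min\{1,tg^2\}(q^0+q'^0)^2 .
\]
Hence $|p-p'|^2\sqrt{J(q)J(q')}\lesssim\min\{1,tg^2\}e^{-q^0/4}$. We bound the minimum by $tg^2$ if $g\le1$, and by $4q^0\min\{1,\lambda t\}$ if $g>1$. Then \eqref{conv} with $a=3+\rho$ and $b=1+\rho/2$ gives
\[
\coll\sigma\,|p-p'|^2\sqrt{J(q)J(q')}\lesssim\lambda^{\rho/2}\Psi(\lambda)\approx\zeta(p).\qedhere
\]
\end{proof}

By \eqref{upper} and Lemma \ref{lem:lip}, the form $D$ is finite on $C_c^1$. A Cauchy sequence for $D(\cdot)+|\cdot|^2_{L^2}$ converges in $L^2\cap L^2_\zeta$ by \eqref{garding}, and then in the form norm by Fatou's lemma. So $D$ is densely defined and closed.

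\begin{lemma}\label{lem:local}
Let $f_n\rightharpoonup0$ weakly in $L^2_{\rm loc}$. Suppose either that $D(f_n)\to0$, or that $D(f_n)$ is bounded and $\int d\mu=\infty$. Then $f_n\to0$ in $L^2_{\rm loc}$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ with $\mu_\eta=\mu(\{\theta>\eta\})>0$, and let $\hat\sigma=\sigma1_{1\le g\le2}1_{\theta>\eta}$. Then $\coll\hat\sigma J(q)=\mu_\eta\nu(p)$, where $\nu$ is positive, continuous and independent of $\eta$. Write
\[
\coll\hat\sigma\sqrt{J(q)}\,(\Delta+\Delta_*)=\mathcal Tf(p)-\mu_\eta\nu(p)f(p),
\]
so that $\mathcal Tf$ collects the terms with $f(q)$, $f(q')$ and $f(p')$. The Cauchy--Schwarz inequality gives
\[
\int\frac{|\mathcal Tf-\mu_\eta\nu f|^2}{\mu_\eta\nu}\,dp\le4D(f).
\]
In the rest frame of $p$, each of $q$, $q'$ and $p'$ has a uniformly distributed direction; see Appendix \ref{app:avg}. Its energy is $1+cx$, where $\frac12\le x\le2$ and $c\in\{1,1-t,t\}$, so that $c\ge\sin^2(\eta/2)$. Thus, for $|p|\le r$, the operator $\mathcal T$ has a bounded kernel with bounded support. Hence $\mathcal Tf_n\to0$ pointwise and boundedly on that ball, and
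\[
\limsup_n\int_{|p|\le r}\nu f_n^2\,dp\le\frac4{\mu_\eta}\limsup_nD(f_n).
\]
This proves the first case. In the second case we let $\eta\to0$.
\end{proof}

\begin{lemma}\label{lem:null}
If $f\in L^2_\zeta$ and $D(f)=0$, then $f=\Pi f$.
\end{lemma}

\begin{proof}
The function $h=f/\sqrt J$ satisfies $h(p')+h(q')=h(p)+h(q)$ for $dM$-almost every collision. Convolution over the Lorentz group preserves this property and approximates $h$ in $L^1_{\rm loc}$ by smooth functions. Since finite-dimensional spaces are closed, we may assume that $h$ is smooth.

The identity then holds for all collisions with a fixed angle $\theta_0>0$ in the support of $\mu$. Any two points of $\mathbb S^2$ are joined by finitely many steps of angle $\theta_0$, so it holds for all collisions. It is classical that a $C^2$ function with this property is a linear combination of $1$, $p_i$ and $p^0$; see \cite[Chapter 2]{CK}.
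\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coercive}(i) and (ii)]
Note that $D(f)=D((I-\Pi)f)$. If the inequality in (i) fails, then there are $f_n$ with $\Pi f_n=0$, $\int\zeta f_n^2=1$ and $D(f_n)\to0$. A subsequence converges weakly in $L^2_\zeta$ to some $f$ with $\Pi f=0$. The form $D$ is convex, and it is lower semicontinuous by Fatou's lemma. So $D(f)=0$, and $f=0$ by Lemma \ref{lem:null}. Lemma \ref{lem:local} and the bound in $L^2_\zeta$ now give $|e^{-p^0/20}f_n|_{L^2}\to0$. This contradicts \eqref{garding}, and the inequality is proved. If $\Lambda>0$, then $\inf\zeta>0$ by Theorem \ref{thm:main}, so $L$ has a gap.

Let $\Lambda_e$ be the infimum of the essential spectrum. By the spectral theorem, $\Lambda_e$ is the infimum of $\liminf D(f_n)$ over sequences in the form domain with $|f_n|_{L^2}=1$ and $f_n\rightharpoonup0$. If $\int d\mu=\infty$, then every such sequence with $D(f_n)$ bounded tends to zero in $L^2_{\rm loc}$, by Lemma \ref{lem:local}. Observe also that $\Lambda>0$ forces $\rho>-2$, because $\Psi(\lambda)=o(\lambda)$. In that case $\sigma^\delta=\sigma$, and \eqref{lower} is an identity for $D$. These facts show that $\Lambda_e\ge\Lambda$ when $\int d\mu=\infty$.

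It remains to show that $\Lambda_e\le\Lambda$ for every $\mu$. This also excludes a gap when $\Lambda=0$. We may assume $\Lambda<\infty$. Choose $|p_n|\to\infty$ with $\zt(p_n)\to\Lambda$. Fix $\ell\ge1$ and $\varphi\in C_c^\infty$ with $|\varphi|_{L^2}=1$, and put $f_n=\ell^{-3/2}\varphi((p-p_n)/\ell)$. By \eqref{main} and the monotonicity of $\Psi$ and $\Psi(\lambda)/\lambda$, we have $\zt\to\Lambda$ uniformly on the supports of the $f_n$. Lemma \ref{lem:lip} gives $\limsup|f_n|^2_{\mathtt B}\le C\Lambda\ell^{-2}$.

If $\Lambda=0$, then $D(f_n)\to0$ by \eqref{upper}. If $\Lambda>0$, then the identity \eqref{lower} gives $\limsup D(f_n)\le\Lambda(1+C\ell^{-2})$, and we let $\ell\to\infty$.
\end{proof}

\section{Fractional Sobolev estimates}\label{sec:sobolev}

In this section we also assume \eqref{power}. Call a pair $(p,p')$ \emph{good} if $|p-p'|\le1$ and $|p^0-p'^0|\le\frac12|p-p'|$. Put
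\[
W(p,p')=(p^0p'^0)^{(\rho+\gamma)/4}\,|p-p'|^{-3-\gamma}.
\]

\begin{proposition}\label{prop:kernel}
On good pairs $\mathcal C_1\gtrsim W$. If $\rho>-4-\gamma$, then $\mathcal C\lesssim We^{-|p-p'|/8}$ on all pairs.
\end{proposition}

\begin{proof}
By \eqref{gs} we have $\sigma_0\approx(g/\bar g)^{2+\gamma}1_{\tilde g\ge\bar g}$. So \eqref{carleman} becomes
\begin{equation}\label{Capprox}
\mathcal C(p,p')\approx\frac{\sqrt{\bar s}}{p^0p'^0\,\bar g^{3+\gamma}}\int_{\mathbb H}s\,g^{\rho+\gamma+2}\,1_{\tilde g\ge\bar g}\,e^{-Rw}\,dS .
\end{equation}
The same expression, restricted to $g\ge\delta$, bounds $\mathcal C_\delta$ from below uniformly in $\delta$. In polar coordinates about $\by_*$ we have $dS=dw\,d\phi$. In polar coordinates about $\by_0$ we have $dS=d\alpha\,d\phi=(4/\bar s)\,g\,dg\,d\phi$. Also, \eqref{sg} and \eqref{hyp} give
\begin{equation}\label{sw}
\frac{p^0}{2Rw}\le s\le8Rw\,p^0 .
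\end{equation}

For a good pair, $\bar g^2=|p-p'|^2-(p^0-p'^0)^2\ge\frac34|p-p'|^2$, so $R\le2$. The disc $\{w\le3\}$ has area $4\pi$ and the disc $\{\alpha<2\}$ has area $2\pi$. Hence the set $\{w\le3,\ \alpha\ge2\}$ has area at least $2\pi$. On this set $g^2\ge\tilde g^2\ge2\ge\bar g^2$ by \eqref{hyp}, and $g^2\approx s\approx p^0$ by \eqref{sw}. This proves the lower bound.

Now let $\rho+\gamma>-4$, and note that $R\ge1$. The part $g\le1$ of the integral in \eqref{Capprox} is at most $Ce^{-R}\int_0^1g^{\rho+\gamma+3}dg\lesssim e^{-R}$. By \eqref{sw}, the part $g>1$ is at most
\[
C\int_1^\infty(Rw\,p^0)^{2+\frac{\rho+\gamma}2}e^{-Rw}\,dw\lesssim(p^0)^{2+\frac{\rho+\gamma}2}e^{-R/2}.
\]
We have $|p-p'|\le2R$. Moreover each of $\sqrt{\bar s}$, $|p-p'|/\bar g$, $p^0/p'^0$ and $p'^0/p^0$ is at most $3R$. Therefore $\mathcal C\lesssim We^{-R/4}\le We^{-|p-p'|/8}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coercive}(iii)]
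Recall that now $\zeta\approx(p^0)^{(\rho+\gamma)/2}$.

\emph{Lower bound.} We replace each short jump by two good ones. Arguments of this kind are standard for nonlocal forms; see for instance \cite{IS}. Let $\ell=|p-p'|\le\frac1{32}$, choose a unit vector $e\perp p$, and let $Z$ be the ball of radius $\ell$ about $p+8\ell e$. For $z\in Z$, both $|z-p|$ and $|z-p'|$ lie in $[6\ell,10\ell]$. Also
\[
|z^0-p^0|\le\ell+32\ell^2\le2\ell,\qquad |z^0-p'^0|\le3\ell .
\]
So $(p,z)$ and $(p',z)$ are good. We multiply the inequality
\[
(f(p)-f(p'))^2\lesssim\ell^{-3}\int_Z\big[(f(p)-f(z))^2+(f(p')-f(z))^2\big]\,dz
\]
by $W(p,p')$ and integrate. In the first term we integrate in $p'$ first, using
\[
\int_{\ell\ge|z-p|/10}\ell^{-6-\gamma}\,dp'\lesssim|z-p|^{-3-\gamma}.
\]
In the second term we integrate in $p$ first. The pairs with $\frac1{32}\le\ell\le1$ contribute at most $C\int\zeta f^2$. So Proposition \ref{prop:kernel} gives
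\[
|f|^2_{I^{\rho,\gamma}}\lesssim|f|^2_{\mathtt B,1}+\int\zeta f^2\,dp .
\]
We apply this to $(I-\Pi)f$, and conclude by \eqref{garding} and part (i).

\emph{Upper bound.} If $\rho>-4-\gamma$, then Proposition \ref{prop:kernel} gives $|f|_{\mathtt B}\lesssim|f|_{I^{\rho,\gamma}}$, because the exponential factor bounds the contribution of $|p-p'|>1$ by $C\int\zeta f^2$. Now apply \eqref{upper} to $(I-\Pi)f$.

\emph{Failure of the upper bound for $\rho\le-4-\gamma$.} Let $\delta\le\frac14$, $|p|\le1$ and $|p-p'|\le\delta$. On the set $2\delta\le g\le1$ we have $\tilde g\ge\bar g$, and $2Rw=q^0+q'^0$ is bounded by \eqref{sg}. So \eqref{Capprox} gives
\[
\mathcal C_\delta(p,p')\ge c\,|p-p'|^{-3-\gamma}\int_{2\delta}^1g^{\rho+\gamma+3}\,dg\ge c\,|p-p'|^{-3-\gamma}\log\frac1{2\delta},
\]
with $c>0$ independent of $\delta$. Take $0\ne\varphi\in C_c^\infty$ and $f_n(p)=n^{(3-\gamma)/2}\varphi(np)$. Then $|f_n|_{L^2}\to0$, and $|(I-\Pi)f_n|_{I^{\rho,\gamma}}$ stays bounded. On the other hand, \eqref{lower} gives $\liminf D(f_n)\ge c'\log\frac1{2\delta}$ for every $\delta$. Hence $D(f_n)\to\infty$.
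\end{proof}

\appendix

\section{Derivation of the representations}\label{app}

\subsection{Averaging in the rest frame}\label{app:avg}
Fix $p$. In its rest frame, $q$ has energy $1+x$, momentum of length $\sqrt{x(x+2)}=g\sqrt s/2$, and a direction $\Omega\in\mathbb S^2$. The invariant measure $dq/q^0$ equals $\sqrt{x(x+2)}\,dx\,d\Omega$. Therefore
\begin{equation}\label{polar}
\vm\,dq\,d\omega=\frac2\lambda\,x(x+2)\,dx\,\sin\theta\,d\theta\,d\Omega\,d\phi .
\end{equation}
The proper Lorentz transformations fixing $\bp$ form the rotation group of this frame. It acts transitively on $\Omega$, and the subgroup which also fixes $\bq$ rotates $\phi$. So the collisions with given $(x,\theta)$ form a single orbit. The probability measure $d\Omega\,d\phi/(8\pi^2)$ on this orbit is invariant, and is therefore the image of Haar measure. We denote its mean by $\mathbb E$.

It follows that each of $q$, $q'$ and $p'$ has a uniformly distributed direction in the rest frame. By \eqref{gs}, their energies in this frame are $1+x$, $1+(1-t)x$ and $1+tx$. Conditionally on any one of them, the collision is uniformly distributed under the rotations which fix that momentum and $\bp$.

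\begin{proof}[Proof of Lemma \ref{lem:cancel}]
If $\mathbb Eh(q)=\bar h(x)$, then $\mathbb Eh(q')=\bar h(\tilde x)$ with $\tilde x=(1-t)x$. At fixed $\theta$,
\begin{equation}\label{dilate}
x(x+2)\,\sigma(\sqrt{2x},\theta)\,dx=\tilde x(\tilde x+2)\,\sigma^\sharp(\sqrt{2\tilde x},\theta)\,d\tilde x .
\end{equation}
Together with \eqref{polar}, this gives \eqref{cancel}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rep}]
Let $\mathbf V=\frac12(\bq+\bq')$. By \eqref{gs} we have $-\mathbf V\cdot\bp=A$ and $-\mathbf V^2=1+tx/2$. So in the rest frame $\mathbf V=(A,Bn)$, where $n$ is uniform on $\mathbb S^2$. In the original frame $V^0=\lambda A+B\,p\cdot n$. Hence $4\pi\,\mathbb E\sqrt{J(q)J(q')}=\mathbb Ee^{-V^0}=G(x,t)$. In the same way,
\[
4\pi\,\mathbb EJ(q)=G(x,0),\qquad 4\pi\,\mathbb EJ(q')=G((1-t)x,0).
\]
For truncated kernels, \eqref{rep} and \eqref{repK} now follow from \eqref{polar}. By \eqref{Gbound}, both integrands are bounded by $Cx^{2+\rho/2}e^{-cx}\,t\sigma_0\sin\theta$, locally uniformly in $p$. This is integrable when $\rho>-6$, and dominated convergence completes the proof.
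\end{proof}

\subsection{The two alternative representations}

\begin{proof}[Proof of Proposition \ref{prop:rep2}]
(a) The vector $\bq+\bp'$ has square $-\tilde s$ and is orthogonal to $\bp'-\bq=\bp-\bq'$. Also $-(\bq+\bp')\cdot(\bp+\bq')=4+g^2+\bar g^2=\tilde s+2\bar g^2$. Therefore
\[
\bq+\bp'=\alpha(\bp+\bq')+\sqrt{\tilde s(\alpha^2-1)}\,\mathbf e,\qquad \alpha=1+\frac{2t\tilde g^2}{(1-t)\tilde s},
\]
where $\mathbf e$ is a unit vector orthogonal to $\bp$ and $\bq'$. Conditionally on $q'$, the vector $\mathbf e$ is uniform on a circle. So $\sqrt{\tilde s}\,e^0=\beta(p,q')\cos\psi$, with $\psi$ uniform and $\beta\ge0$. The relations $e^0(p^0+q'^0)=e\cdot(p+q')$ and $|e|^2=1+(e^0)^2$ imply $\tilde s(e^0)^2\le|p+q'|^2$. Thus $\beta\le p^0+q'^0$. The conditional mean of $\sqrt{J(q)J(p')}$ is therefore $T(\alpha)$, formed with the pair $(p,q')$. We now apply \eqref{dilate} and rename $q'$ as $q$.

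(b) Similarly, $\by$ is orthogonal to $\bq'-\bq=\bp-\bp'$. With $\by_0=(\bp+\bp')/\sqrt{\bar s}$ we have $\alpha=-\by\cdot\by_0=1+2\tilde g^2/\bar s$. The orthogonal projection of $(1,0,0,0)$ onto $(\bp-\bp')^\perp$ has square
\[
-1-\frac{(p^0-p'^0)^2}{\bar g^2}=-\frac{|p-p'|^2}{\bar g^2}.
\]
So it equals $(|p-p'|/\bar g)\,\by_*$ for some $\by_*\in\mathbb H$. Then $y^0=w|p-p'|/\bar g$, which proves \eqref{hyp}.

Put $\bar x=tx$ and $\tilde x=(1-t)x$, so that $x\,dx\,\sin\theta\,d\theta=2\,d\bar x\,d\tilde x$. By the uniqueness of the invariant measure, we may replace $d\Omega\,d\phi$ in \eqref{polar} by $d\Omega'\,d\psi$. Here $\Omega'$ is the direction of $p'$ in the rest frame, and $\psi$ is the polar angle of $\by$ about $\by_0$. We have
\[
\frac{dp'}{p'^0}=\frac{\bar g\sqrt{\bar s}}2\,d\bar x\,d\Omega',\qquad d\tilde x\,d\psi=\frac{\bar s}4\,d\alpha\,d\psi=\frac{\bar s}4\,dS .
\]
Since $x+2=s/2$, formula \eqref{polar} becomes $\vm\,dq\,d\omega=\frac{s\sqrt{\bar s}}{p^0p'^0\bar g}\,dp'\,dS$. This gives \eqref{carleman}.
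\end{proof}

\subsection{Proofs of the pointwise estimates}

\begin{proof}[Proof of Lemma \ref{lem:point}]
The bounds on $g$ are \cite[Lemma 3.1]{GlS}. The bounds on $s=2+2(p^0q^0-p\cdot q)$ follow from $q^0-|q|\ge1/(2q^0)$ and $1+|p||q|\le p^0q^0$.

These bounds give $s^b\lesssim(p^0)^b(q^0)^{|b|}$, which settles the part $g>1$ of \eqref{conv}. If $g\le1$, then $q^0\ge p^0/5$. Also $g^a\le1$ for $a\ge0$, while $g^a\le(p^0q^0)^{|a|/2}|p-q|^a$ for $a<0$. So this part decays exponentially in $p^0$.

For \eqref{Gbound}, write $G=e^{-\lambda A}\Sigma(|p|^2B^2)$ with $\Sigma(z)=\sinh\sqrt z/\sqrt z$. The power series shows that $0\le\Sigma,\Sigma'\le e^{\sqrt z}$. By \eqref{AB}, the $x$-derivatives of $A$ and $B^2$ are $O(1+x)$, and their $t$-derivatives are $O(x(1+x))$. Since $A^2-B^2\ge1$,
\[
\lambda A-|p|B\ge\max\big\{\lambda(A-B),\,(\lambda-|p|)A\big\}\ge\max\Big\{\frac\lambda{2A},\frac A{2\lambda}\Big\}\ge\frac\lambda{4A}+\frac A{4\lambda}.
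\]
As $\frac34(1+x)\le A\le1+x$, the estimate follows.
\end{proof}

\end{document}
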